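\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\k{\mathbf{k}}
\def\K{\mathbf{K}}
\def\P{\mathbb{P}}
\def\Bir{\mathsf{Bir}}
\def\Pic{\mathsf{Pic}}
\def\Ind{\mathsf{Ind}}
\def\pr{\mathsf{pr}}

\begin{document}

\title[The dynamical spectrum over small fields]{Closedness of the dynamical spectrum of the plane over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical degrees of the birational transformations of the projective plane over a field form a well ordered set of real numbers. Blanc and Cantat proved that this set is closed when the field is uncountable and algebraically closed. We prove that it is closed for every field of characteristic zero, for every finite field, and for every algebraically closed field which is not algebraic over a finite field. In characteristic zero, each accumulation point is the dynamical degree of a transformation with rational coefficients.
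\end{abstract}

\maketitle

\section{Introduction}

The dynamical degree $\lambda(f)=\lim \deg(f^n)^{1/n}$ of a birational transformation $f$ of the projective plane does not change when the ground field is enlarged. The set of all dynamical degrees may change. Our goal is to understand how this set depends on the field and, in particular, when it contains its accumulation points.

\subsection{The dynamical spectrum}
Let $\k$ be a field. The {\bf dynamical spectrum} $\Lambda(\P^2_\k)$ is the set of numbers $\lambda(f)$, where $f$ runs over the group $\Bir(\P^2_\k)$ of birational transformations defined over $\k$. One says that $f$ is {\bf loxodromic} if $\lambda(f)>1$. By the work of Diller and Favre \cite{DF}, $\lambda(f)$ is then a Pisot or a Salem number. As in \cite{BC}, integers $d\geq 2$ and reciprocal quadratic integers are counted among Pisot numbers. Our starting point is Theorem~D of \cite{BC}.

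\begin{thm}[Blanc and Cantat]\label{thm:BC-D}
If $\k$ is algebraically closed, $\Lambda(\P^2_\k)$ is well ordered. If, moreover, $\k$ is uncountable, $\Lambda(\P^2_\k)$ is closed.
\end{thm}

The first assertion passes to subfields, hence holds for all fields. The second does not pass to subfields in any formal way. In \cite{BC}, a limit of dynamical degrees is realized by a member of an algebraic family that avoids countably many subvarieties, and over a countable base there may be no such member. For instance, Xie \cite{Xie} found a transformation over $\Q$ whose dynamical degree drops modulo every prime. The later studies of the spectrum by Bot \cite{Bot} and Kim \cite{Kim} use closedness in the form given by Theorem~\ref{thm:BC-D}.

\subsection{Closedness}
We remove both hypotheses in characteristic zero. In positive characteristic, we remove uncountability with one exception.

\begin{thmA}
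Let $\k$ be a field. The set $\Lambda(\P^2_\k)$ is closed in each of the following cases:
\begin{enumerate}
\item $\k$ has characteristic $0$;
\item $\k$ is algebraically closed, of characteristic $p>0$, and not algebraic over $\F_p$;
\item $\k$ is finite; in this case $\Lambda(\P^2_\k)$ has no accumulation point.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(4)] for every $B>1$ there is an integer $p_0(B)$ such that $\Lambda(\P^2_\k)\cap[1,B]$ is closed for all fields $\k$ of characteristic $p>p_0(B)$.
\end{enumerate}
\end{thmA}

We do not know whether $\Lambda(\P^2_\k)$ is closed for every field. For the fields which are not covered by (1), (2) and (3), such as $\overline{\F}_p$ and $\F_p(u)$, we only obtain Assertion (4); see Remark~\ref{rem:open}.

\subsection{Fields of definition}
Accumulation points of the spectrum are Pisot numbers (Proposition~\ref{pro:accumulation}). Assertions (1) and (4) therefore follow from our second result.

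\begin{thmB}
Let $\lambda>1$ be the dynamical degree of a birational transformation of the plane, defined over an arbitrary field.
\begin{enumerate}
\item If $\lambda$ is a Pisot number, then $\lambda\in\Lambda(\P^2_\Q)$.
\item If $\lambda$ is a Salem number, then $\lambda\in\Lambda(\P^2_\k)$ for every field $\k$ of characteristic $0$ that contains a Galois conjugate of $\lambda$.
\item For every $B>1$ there is an integer $p_0(B)$, independent of $\lambda$, with the following property. If $\lambda\leq B$ is a Pisot number, then $\lambda\in\Lambda(\P^2_\k)$ for every infinite field $\k$ of characteristic $p>p_0(B)$.
\end{enumerate}
\end{thmB}

The proof uses transformations that preserve a cuspidal cubic. This method comes from the work of Harbourne \cite{Har}, McMullen \cite{McM}, Diller \cite{Dil} and Uehara \cite{Ueh}; it is also used in \cite{Bot}. Assertion (2) is essentially Uehara's theorem, and is included because it comes at no extra cost. For an automorphism of positive entropy, the multiplier on the cubic is an eigenvalue of the action on the Picard group. We exploit the fact that, in the Pisot case, the multiplier is a free parameter, and we show that a large integer is always a suitable value.

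Bot proved that $\Lambda(\P^2_\k)$ has order type $\omega^\omega$ when $\k$ contains all real algebraic numbers \cite[Theorem~1.1]{Bot}. This assumption can now be dropped in characteristic zero.

\begin{cor}\label{cor:main}
One has $\Lambda(\P^2_{\overline{\Q}})=\Lambda(\P^2_\R)=\Lambda(\P^2_\C)$, and this set contains $\Lambda(\P^2_\k)$ for every field $\k$. If $\k$ has characteristic $0$, then $\Lambda(\P^2_\k)$ contains all accumulation points of $\Lambda(\P^2_\C)$, and its order type is $\omega^\omega$.
\end{cor}

\subsection{Specialization in positive characteristic}
The construction on the cuspidal cubic may degenerate in small characteristic. To get Assertion (2) of Theorem~A for all primes, we use heights instead.

\begin{thmC}
Let $\k$ be an algebraically closed field of characteristic $p>0$ which is not algebraic over $\F_p$. Then $\Lambda(\P^2_\k)$ contains $\Lambda(\P^2_\K)$ for every field $\K$ of characteristic $p$.
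\end{thmC}

The main step is a uniform bound for the heights of the orbits that join two indeterminacy points. Inequalities which compare the height of a point with those of its forward and backward images are a familiar tool for bounding periodic points: see Kawaguchi \cite{Kaw} and, for families, Matsuzawa and Sano \cite{MS}. Here, we must also control orbits that meet the curves on which such inequalities fail.

\subsection{Organization of the paper}
Section~\ref{sec:acc} lists the results that we quote and describes accumulation points. Section~\ref{sec:cubic} deals with the cuspidal cubic. Theorem~B is proved in Sections~\ref{sec:Q} and~\ref{sec:large}, and Theorem~C in Section~\ref{sec:heights}. Section~\ref{sec:final} treats finite fields and completes the proof of Theorem~A.

\section{Accumulation points}\label{sec:acc}

\subsection{Known results}
In this paragraph, the ground field is algebraically closed, of any characteristic. The transformations of the plane of degree $d$ form a locally closed subset $\Bir_d$ of the projective space of triples of forms of degree $d$. A birational transformation $g$ of a smooth projective rational surface $X$ is {\bf algebraically stable} if $(g^n)_*=(g_*)^n$ on $\Pic(X)$ for all $n\geq 1$. Its set of indeterminacy points is denoted by $\Ind(g)$.

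\begin{thm}[Diller and Favre \cite{DF}; see also \cite{BC}]\label{thm:DF}\
\begin{enumerate}
\item Every birational transformation of the plane lifts to an algebraically stable transformation of some iterated blow-up of the plane.
\item $g$ is algebraically stable if and only if no point of $\Ind(g^{-1})$ has a forward orbit that reaches $\Ind(g)$, at a time $\geq 0$.
\item If $g$ is algebraically stable, $\lambda(g)$ is the spectral radius of $g_*$. If it is larger than $1$, it is an eigenvalue of $g_*$, and the only one of modulus $>1$.
\end{enumerate}
\end{thm}

\begin{thm}[Blanc and Cantat \cite{BC}]\label{thm:BC}
Let $f$ be a loxodromic transformation of the plane.
\begin{enumerate}
\item If $\lambda(f)$ is a Salem number, $f$ is conjugate to an automorphism of a smooth projective surface.
\item If $\lambda(f)\leq B$, then $f$ is conjugate to a transformation of degree at most $D(B):=e^{18}B^{345}$.
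\item If $f$ and $g$ are conjugate and have degree $\leq d$, they are conjugate by a transformation of degree at most $2^{57}d^{58}$.
\end{enumerate}
\end{thm}

\begin{thm}[Xie \cite{Xie}]\label{thm:Xie}
For every $\beta$, the set $\{f\in\Bir_d\mid\lambda(f)\leq\beta\}$ is Zariski closed in $\Bir_d$.
\end{thm}

\subsection{Salem numbers are isolated}
The next statement complements the proof of Theorem~\ref{thm:BC-D}, and starts in the same way.

\begin{pro}\label{pro:accumulation}
Let $\k$ be a field, and $\K$ an uncountable algebraically closed extension of $\k$. Every accumulation point of $\Lambda(\P^2_\k)$ is a Pisot number that belongs to $\Lambda(\P^2_\K)$.
\end{pro}

\begin{proof}
By Theorem~\ref{thm:BC-D}, an accumulation point $\beta$ lies in $\Lambda(\P^2_\K)$, and is the limit of a strictly increasing sequence $\lambda(f_i)>1$. Conjugating the $f_i$ over $\K$ by Theorem~\ref{thm:BC}(2), and extracting a subsequence, we may assume that they form a Zariski dense subset of an irreducible subvariety $F\subset\Bir_d$ of positive dimension. Let $f_\eta$ be the generic member of $F$, viewed over an algebraic closure of $\K(F)$. Degrees do not increase under specialization, so $\lambda(f_\eta)\geq\lambda(f_i)$ for all $i$. Theorem~\ref{thm:Xie} gives $\lambda(f_\eta)\leq\beta$. Hence $\lambda(f_\eta)=\beta$.

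Suppose that $\beta$ is a Salem number. Then $f_\eta$ is conjugate to an automorphism $g$ of a smooth projective surface. The surface, an ample class $H$, the automorphism and the conjugacy spread out over a variety that dominates $F$. The numbers $H\cdot(g^n)^*H$ are constant in this smooth family. Thus, $\lambda$ is equal to $\beta$ on a dense open subset of $F$. This is absurd, because such a subset contains some $f_i$.
\end{proof}

\section{Blow-ups along a cuspidal cubic}\label{sec:cubic}

\subsection{The Weyl group}
Let $\Z^{1,n}$ be the lattice with orthogonal basis $e_0,\dots,e_n$, where $e_0^2=1$ and $e_i^2=-1$ for $i\geq 1$. Set $\kappa=-3e_0+e_1+\dots+e_n$. A vector $\alpha$ with $\alpha^2=-2$ defines a reflection $s_\alpha(v)=v+(v\cdot\alpha)\alpha$. For $n\geq 3$, the {\bf Weyl group} $W_n$ is generated by the reflections in the {\bf simple roots}
\[
e_0-e_1-e_2-e_3\quad\text{and}\quad e_i-e_{i+1},\quad 1\leq i<n.
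\]
A description of a surface as an iterated blow-up of $n$ points of the plane gives a basis of its Picard group, made of the total transforms of a line and of the exceptional divisors. By a theorem of Nagata, two such bases differ by an element of $W_n$ (see \cite{Nag} and \cite[Chapter~VI]{DO}).

An isometry of $\Z^{1,n}$ has at most one eigenvalue of modulus $>1$. If this eigenvalue is positive, it is a Salem number or a reciprocal quadratic integer.

\subsection{The surfaces $Y_\rho$}
Let $\k$ be any field, and $C$ the cubic $y^2z=x^3$. Its smooth locus is parametrized by $t\mapsto[t:1:t^3]$. We identify $\Pic(C)$ with $\Z\oplus\k$, so that the point $t$ has class $(1,t)$.

Let $\rho\colon\Z^{1,n}\to\k$ be a linear form. Embed $C$ in $\P^2_\k$ by the line bundle $(3,\rho(e_0))$. Then, for $i=1,\dots,n$, blow up the point with parameter $\rho(e_i)$ on the strict transform of $C$; these parameters need not be distinct. We obtain a surface $Y_\rho$, with $\Pic(Y_\rho)=\Z^{1,n}$. It contains $C$ as an anticanonical curve, and
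\begin{equation}\label{eq:restriction}
v|_C=(-\kappa\cdot v,\rho(v))\quad\text{for all } v\in\Z^{1,n}.
\end{equation}
For $a\in\k^*$, the automorphism $t\mapsto at$ of $C$ extends to an isomorphism
\begin{equation}\label{eq:homothety}
Y_\rho\to Y_{a\rho}
\end{equation}
which induces the identity on $\Z^{1,n}$. The following lemma is classical (compare \cite{Har,McM}).

\begin{lem}\label{lem:reflection}
Let $\alpha$ be a simple root and $s=s_\alpha$. If $\rho(\alpha)\neq 0$, there is an isomorphism $Y_\rho\to Y_{\rho\circ s}$, defined over $\k$, which is the identity on $C$ and induces $s$ on $\Z^{1,n}$.
\end{lem}

\begin{proof}
If $\alpha=e_i-e_{i+1}$, the two centers are distinct points of $C$, and the two blow-ups can be exchanged.

Assume that $\alpha=e_0-e_1-e_2-e_3$. The first three centers form a subscheme of length $3$ of the smooth locus of $C$. It is not contained in a line, because $\rho(\alpha)\neq 0$. The conics that contain it therefore define a quadratic transformation. On the blow-up of these three points, the $(-2)$-curves are among the classes $e_i-e_j=s(e_i)-s(e_j)$, with $1\leq i<j\leq 3$. One can contract $s(e_3)$, $s(e_2)$, $s(e_1)$, in this order, and the lines of the resulting plane have class $s(e_0)$.

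Thus, $Y_\rho$ is a blow-up of the plane with basis $s(e_0),\dots,s(e_n)$. The curve $C$ is anticanonical and has degree $1$ on $s(e_i)$ for $i\geq 1$. So it is mapped isomorphically onto a cubic of the new plane, and the new centers are smooth points of its strict transforms. By \eqref{eq:restriction}, this embedding and these centers are those that define $Y_{\rho\circ s}$.
\end{proof}

Write an element $w$ of $W_n$ as a word $s_1\cdots s_\ell$, where $s_j$ is the reflection in a simple root $\alpha_j$. The {\bf roots of the word} are the vectors $\beta_j=s_1\cdots s_{j-1}(\alpha_j)$.

\begin{lem}\label{lem:word}
Let $\sigma\colon\Z^{1,n}\to\k$ be a linear form. There is an isomorphism $Y_{\sigma\circ w}\to Y_\sigma$, defined over $\k$, which is the identity on $C$ and induces an element $w'\in W_n$ with the following property: the image of $w'-w$ is contained in the span of those $\beta_j$ for which $\sigma(\beta_j)=0$.
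\end{lem}

\begin{proof}
Set $\rho_j=\sigma\circ s_1\cdots s_j$, so that $\rho_j(\alpha_j)=-\sigma(\beta_j)$. If $\sigma(\beta_j)\neq 0$, Lemma~\ref{lem:reflection} gives an isomorphism $Y_{\rho_j}\to Y_{\rho_{j-1}}$ that induces $s_j$. If $\sigma(\beta_j)=0$, then $\rho_j=\rho_{j-1}$ and we use the identity. The composition induces the element $w'$ obtained by erasing the letters with $\sigma(\beta_j)=0$. Let $j_1<\dots<j_k$ be their positions. Erasing them from right to left, one finds $w'=s_{\beta_{j_1}}\cdots s_{\beta_{j_k}}w$. The assertion follows.
\end{proof}

\section{Realization in characteristic zero}\label{sec:Q}

\subsection{Presentations}
Let $w\in W_n$, with $n\geq 3$, and let $0\leq m\leq n$. Denote by $V$ the span of $e_0,\dots,e_m$, by $\pr$ the orthogonal projection onto $V$, and by $N$ the endomorphism $\pr\circ w|_V$ of $V$. We say that $(n,m,w)$ is a {\bf presentation} of a real number $\lambda>1$ if $\lambda$ is an eigenvalue of $N$. Its {\bf degree} is $e_0\cdot w(e_0)$.

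\begin{lem}\label{lem:presentation}
If $f$ is a loxodromic transformation of the plane of degree $d$, over any field, then $\lambda(f)$ has a presentation of degree $d$.
\end{lem}

\begin{proof}
Over an algebraic closure, lift $f$ to an algebraically stable transformation of a blow-up $X$ of $m$ points of the plane. Write it as $\epsilon\circ\pi^{-1}$, where $\pi,\epsilon\colon Y\to X$ are birational morphisms and $Y$ is smooth, with Picard number $n+1\geq 4$. Each of these morphisms completes the basis of $\Pic(X)$ to a basis of $\Pic(Y)$. The change of coordinates from the first basis to the second is an element $w$ of $W_n$, and $f_*=\epsilon_*\pi^*=N$. Now apply Theorem~\ref{thm:DF}(3).
\end{proof}

\subsection{The multiplier as a variable}
Fix a presentation $(n,m,w)$ of $\lambda$, and assume that $\lambda$ is not an eigenvalue of $w$. In particular, $m<n$. Set
\[
T=\{v\in V\mid w^j(v)\in V\text{ for all } j\geq 0\}.
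\]
This sublattice is $N$-invariant, and $N=w$ on $T$. Hence, $\lambda$ is an eigenvalue of the endomorphism of $V/T$ induced by $N$.

For $i>m$ and $v\in V$, let $c_i(v)$ be the coefficient of $e_i$ in $w(v)$. Define linear forms $\sigma_i\colon\Z^{1,n}\to\Q(t)$ by $\sigma_i(e_l)=\delta_{il}$ for $l>m$, and by
\begin{equation}\label{eq:sigma}
\sigma_i(v)=c_i\big((t-N)^{-1}v\big)=\sum_{j\geq 0}c_i(N^jv)\,t^{-j-1}\quad\text{for } v\in V.
\end{equation}
Their values lie in $\Z[[t^{-1}]]$ and admit the monic denominator $\det(t-N)$. The expansion shows that
\begin{equation}\label{eq:kernel}
\bigcap_{i>m}\ker\sigma_i=T.
\end{equation}
It also gives
\begin{equation}\label{eq:eigen}
\sigma_i(wv)=\sigma_i(Nv)+c_i(v)=t\,\sigma_i(v)\quad\text{for } v\in V.
\end{equation}

Let $\k$ be a field, let $y_{m+1},\dots,y_n$ be elements of $\k$, and let $a\in\k^*$ satisfy $\det(a-N)\neq 0$. Define
\[
\sigma=\sum_{i>m}y_i\,\sigma_i|_{t=a}\qquad\text{and}\qquad x_l=a^{-1}\sigma(we_l)\quad\text{for } l>m.
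\]
Choose a word for $w$, with roots $\beta_j$.

\begin{pro}\label{pro:criterion}
Assume that
\begin{itemize}
\item[(a)] $\sigma(\beta_j)\neq 0$ whenever $\beta_j\notin T$;
\item[(b)] $a^\nu y_i\neq x_l$ for all $\nu\geq 0$ and all $i,l>m$.
\end{itemize}
Then $\lambda\in\Lambda(\P^2_\k)$.
\end{pro}

\begin{proof}
Set $\rho=a^{-1}\sigma\circ w$. By \eqref{eq:eigen}, the forms $\rho$ and $\sigma$ have the same restriction to $V$. This restriction defines a blow-up $X$ of $\P^2_\k$, and there are birational morphisms
\[
\pi\colon Y_\rho\to X,\qquad\epsilon\colon Y_\sigma\to X.
\]
The first one blows up the points $\rho(e_l)=x_l$ of $C$, and the second one the points $\sigma(e_i)=y_i$. Composing \eqref{eq:homothety} with the isomorphism of Lemma~\ref{lem:word}, we get an isomorphism
\[
\Phi\colon Y_\rho\to Y_{a\rho}=Y_{\sigma\circ w}\to Y_\sigma.
\]
It acts on $C$ by $t\mapsto at$. By (a), it induces an element $w'\in W_n$ such that $w'-w$ takes its values in $T$.

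Consider the birational transformation $g=\epsilon\circ\Phi\circ\pi^{-1}$ of $X$. The set $\Ind(g)$ is contained in $\{x_l\}$, the set $\Ind(g^{-1})$ is contained in $\{y_i\}$, and $g(t)=at$ on $C\setminus\{x_l\}$. By (b) and Theorem~\ref{thm:DF}(2), $g$ is algebraically stable. The endomorphism $g_*=\pr\circ w'|_V$ differs from $N$ by a map with values in $T$. So it preserves $T$, and acts on $V/T$ as $N$ does. Thus, $\lambda$ is an eigenvalue of $g_*$, and Theorem~\ref{thm:DF}(3) gives $\lambda(g)=\lambda$.
\end{proof}

\begin{cor}\label{cor:overQ}
If $\lambda$ has a presentation $(n,m,w)$ and is not an eigenvalue of $w$, then $\lambda\in\Lambda(\P^2_\Q)$.
\end{cor}

\begin{proof}
By \eqref{eq:kernel}, we can choose $y_i\in\Q^*$ such that, for each of the finitely many roots $\beta_j\notin T$, the rational function $\sum_i y_i\sigma_i(\beta_j)$ is not identically zero. Then (a) holds for all but finitely many $a$. The functions $\sigma_i(we_l)$ are bounded at infinity, so $x_l$ goes to $0$ as $|a|$ goes to infinity. If $a$ is a large integer, we get $|x_l|<|y_i|\leq|a^\nu y_i|$, and (b) holds.
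\end{proof}

\subsection{Proof of Theorem B, Assertions (1) and (2)}
A reciprocal quadratic integer $\lambda>1$ is a root of $t^2-bt+1$, with $b\geq 3$. Over every field, it is the dynamical degree of the monomial map $(x,y)\mapsto(x^by^{-1},x)$. The other Pisot numbers are not eigenvalues of isometries of $\Z^{1,n}$. So, Assertion (1) follows from Lemma~\ref{lem:presentation} and Corollary~\ref{cor:overQ}.

Let now $\lambda$ be a Salem number with a presentation $(n,m,w)$, and let $a\in\k$ be a Galois conjugate of $\lambda$. By Corollary~\ref{cor:overQ}, we may assume that $\lambda$, hence also $a$, is an eigenvalue of $w$. Choose a non-zero form $\sigma\colon\Z^{1,n}\to\k$ with $\sigma\circ w=a\sigma$. Lemma~\ref{lem:word} and \eqref{eq:homothety} provide an automorphism
\[
g\colon Y_\sigma\to Y_{a\sigma}=Y_{\sigma\circ w}\to Y_\sigma,
\]
whose action $w'$ satisfies $\sigma\circ w'=\sigma\circ w=a\sigma$. Then $a$ is an eigenvalue of the integral matrix $w'$. So is $\lambda$, and $\lambda(g)=\lambda$. \qed

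\section{Large characteristic}\label{sec:large}

We now prove Assertion (3) of Theorem~B. Fix $B>1$, and set $D=D(B)$. Let $\lambda\leq B$ be a Pisot dynamical degree; we may assume that it is not a reciprocal quadratic integer. By Theorem~\ref{thm:BC}(2) and Lemma~\ref{lem:presentation}, it has presentations of degree $\leq D$. Among them, choose one for which $n-m$ is minimal. Since $\lambda$ is not an eigenvalue of $w$, the construction of Section~\ref{sec:Q} applies; we keep its notation.

\subsection{Two properties of the forms $\sigma_i$}

\begin{lem}\label{lem:notpolynomial}
For each $l>m$, one of the series $\sigma_i(we_l)$ is not a polynomial in $t^{-1}$.
\end{lem}

\begin{proof}
Let $\theta\neq 0$ be a real linear form on $V$ with $\theta\circ N=\lambda\theta$. It vanishes on $T$, because $\lambda$ is not an eigenvalue of $N|_T$. Set $v=\pr(we_l)$. If all $\sigma_i(we_l)$ are polynomials in $t^{-1}$, then $N^jv\in T$ for $j$ large, by \eqref{eq:sigma}; hence $\theta(v)=0$. Composing $w$ on the right with a transposition, we may assume that $l=m+1$. Then, the form $\theta\circ\pr$ on $V\oplus\Z e_{m+1}$ satisfies $\theta\circ\pr\circ w=\lambda\,\theta\circ\pr$. So $(n,m+1,w)$ is a presentation of $\lambda$, which contradicts minimality.
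\end{proof}

The integer $n$ is not bounded in terms of $D$. The next lemma shows that this does not matter.

\begin{lem}\label{lem:bounded}
There are a constant $c$ that depends only on $D$, a word for $w$ with roots $\beta_j$, and an element $\Delta$ of $1+t^{-1}\Z[t^{-1}]$, such that
\[
\Delta,\qquad\Delta\,\sigma_i(\beta_j),\qquad\Delta\,\sigma_i(we_l)\qquad(i,l>m)
\]
are polynomials in $t^{-1}$ with integer coefficients in $[-c,c]$.
\end{lem}

\begin{proof}
The norm of a vector, or of a polynomial, is here the sum of the absolute values of its coefficients, and ``bounded'' means bounded in terms of $D$.

Write $w(e_0)=de_0-\sum a_ie_i$. Since $\sum a_i^2=d^2-1$, there are only finitely many possibilities for this vector once its non-zero coordinates are put first. For each of them, let $n_0\geq 3$ be the least integer such that it lies in $W_{n_0}e_0$. Fix an element $w_0\in W_{n_0}$ that maps $e_0$ to it, and a word for $w_0$. An element of $W_n$ that fixes $e_0$ permutes $e_1,\dots,e_n$, because it fixes $\kappa$. Thus, $w=\tau_1w_0\tau_2$, where $\tau_1$ and $\tau_2$ are permutations and $w_0$ belongs to a finite list. Write $\tau_1$ and $\tau_2$ with the simple roots $e_i-e_{i+1}$, and concatenate the three words. A root of the resulting word is of the form $e_i-e_j$, or $\tau_1w_0(e_i-e_j)$, or is the image under $\tau_1$ of a root of the word for $w_0$. Hence, the $\beta_j$ and the $we_l$ have bounded norms. It suffices to find $\Delta$ such that $\Delta$ and all $\Delta\sigma_i(e_j)$ are polynomials in $t^{-1}$ of bounded norm.

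Let $J$ be the set of indices $j\leq m$ such that $we_j$ is not one of $e_1,\dots,e_n$. It has at most $n_0+1$ elements. Fix $i>m$, and set $z_j=\sigma_i(e_j)$ for $j\in J$. Start with any basis vector $e_j$, and apply $w$ until the index falls in $J$ or exceeds $m$. If this never happens, $e_j$ is in $T$. By \eqref{eq:kernel} and \eqref{eq:eigen}, it follows that $\sigma_i(e_j)$ is equal to $0$, to $t^{-\nu}$, or to $t^{-\nu}z_{j'}$, for some $\nu\geq 0$ and $j'\in J$. The equations $z_j=t^{-1}\sigma_i(we_j)$, for $j\in J$, now form a linear system $z=Az+b$ of bounded size. The entries of $A$ and $b$ are elements of $t^{-1}\Z[t^{-1}]$ of bounded norm, and $A$ does not depend on $i$. Cramer's rule shows that $\Delta=\det(I-A)$ is suitable.
\end{proof}

\subsection{A lemma on finite fields}

\begin{lem}\label{lem:Weil}
Let $\k$ be an infinite algebraic extension of $\F_p$. Let $R_1,\dots,R_r$ be elements of $\k(t)$, none of which belongs to $t^\Z$. There are infinitely many $a\in\k^*$ such that $R_i(a)\notin a^\Z$ for all $i$.
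\end{lem}

\begin{proof}
We may assume that no $R_i$ is zero. Consider the finite subfields $\F_Q\subset\k$ that contain a fixed subfield $\F_{Q_0}$ over which the $R_i$ are defined. For a fixed prime $\ell$, the $\ell$-adic valuation of $Q_0^\nu-1$ exceeds that of $\nu$ by at most a constant. So, the part of $Q-1$ supported on a fixed finite set of primes is at most a fixed power of $\log Q$, for $Q$ large. In particular, the numbers $Q-1$ have arbitrarily large prime factors. Enlarging $Q_0$, we find a prime $\ell$ that divides $Q_0-1$ and is larger than $2r$ and than the degrees of the $R_i$.

Let $M$ be the product of $\ell$ and of the orders of the constants $\gamma$, for those $R_i$ that are monomials $\gamma t^\nu$. Let $G\subset\F_Q^*$ be the subgroup of elements of order prime to $M$. Its index is at most a power of $\log Q$, and its elements are $\ell$-th powers. It suffices to find many $a\in G$ with $R_i(a)\notin G$ for all $i$.

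If $R_i=\gamma t^\nu$, then $\gamma\neq 1$, so $\gamma\notin G$ and every $a\in G$ is suitable. Otherwise, $R_i$ has a zero or a pole, distinct from $0$ and $\infty$, whose order is prime to $\ell$. Weil's estimate \cite[Theorem~5.41]{LN} gives
\[
\sum_{a}\psi(a)\chi(R_i(a))=O(\sqrt Q)
\]
uniformly for all characters $\psi$ of $\F_Q^*$ and all characters $\chi$ of order $\ell$; the sum runs over the points $a\in\F_Q^*$ that are not zeros or poles of $R_i$. Average over the $\psi$ that are trivial on $G$, and over the $\chi$ with $\chi^\ell=1$. One finds that $R_i(a)$ is an $\ell$-th power for $|G|/\ell+O(\sqrt Q)$ elements $a$ of $G$. Altogether, at least $|G|/2-O(\sqrt Q)$ elements are suitable, and this number goes to infinity with $Q$.
\end{proof}

\subsection{Proof of Theorem B, Assertion (3)}
Let $\k$ be an infinite field of characteristic $p>2c$. A non-zero Laurent polynomial with coefficients in $[-2c,2c]$ remains non-zero modulo $p$. Apply this to $\Delta\sigma_i(\beta_j)$, to $\Delta\sigma_i(we_l)$ and to $\Delta\sigma_i(we_l)-t^\nu\Delta$. With \eqref{eq:kernel} and Lemma~\ref{lem:notpolynomial}, we obtain the following properties in $\F_p(t)$:
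\begin{itemize}
\item[(i)] if $\beta_j\notin T$, one of the $\sigma_i(\beta_j)$ is not zero;
\item[(ii)] for each $l>m$, one of the $\sigma_i(we_l)$ is neither $0$ nor a power of $t$.
\end{itemize}

If $\k$ contains a transcendental element $u$, the proof of Corollary~\ref{cor:overQ} works over $\F_p(u)$, with the absolute value given by the degree; it only requires (i).

Assume that $\k$ is algebraic over $\F_p$. For $y_{m+1},\dots,y_n$ in $\k^*$, set
\[
R_{il}(t)=\frac{1}{t\,y_i}\sum_{i'>m}y_{i'}\,\sigma_{i'}(we_l).
\]
By (ii), each equation $R_{il}=t^\nu$ forces $y$ to lie in a proper linear subspace. Only finitely many exponents $\nu$ can occur, because the degree of $R_{il}$ is bounded independently of $y$. Using (i) too, we choose $y$ such that no $R_{il}$ is in $t^\Z$ and $\sum_i y_i\sigma_i(\beta_j)\neq 0$ for all $\beta_j\notin T$. Since $x_l/y_i=R_{il}(a)$, Lemma~\ref{lem:Weil} provides infinitely many $a$ that satisfy Condition (b) of Proposition~\ref{pro:criterion}. All but finitely many of them satisfy (a). Thus, $\lambda\in\Lambda(\P^2_\k)$. \qed

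\section{Heights and specialization}\label{sec:heights}

To prove Theorem~C, we may assume that $\k$ is an algebraic closure of $\overline{\F}_p(u)$. Let $f$ be a loxodromic transformation over an algebraically closed field of characteristic $p$. We view it as an algebraically stable transformation of a blow-up $X\subset\P^M$ of the plane. Our aim is to find a specialization of $f$ over $\k$ that remains algebraically stable.

\subsection{Expansion of curves}\label{par:curves}
Let $H$ be the hyperplane class of $X$; degrees of curves are computed with respect to $H$. For $j\geq 1$, let $X_j\to X$ be a smooth model on which $f^j$ and $f^{-j}$ become morphisms to $X$. On $X_j$, consider the nef class
\[
A_j=(f^j)^*H+(f^{-j})^*H.
\]
We still denote by $H$ its pull-back to $X_j$.

\begin{lem}\label{lem:big}
For every integer $\mu\geq 1$, there is an index $j$ such that a positive multiple of $A_j-\mu H$ is effective.
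\end{lem}

\begin{proof}
Set $d_j=H\cdot(f^j)^*H$. Then $A_j^2=2H^2+2d_{2j}$ and $A_j\cdot H=2d_j$. Since $d_j^{1/j}$ tends to $\lambda(f)>1$, there is a $j$ with $d_{2j}>2\mu d_j$; otherwise, $d_j$ would grow polynomially along the powers of $2$. For this $j$, both $(A_j-\mu H)^2$ and $(A_j-\mu H)\cdot A_j$ are positive. The Riemann--Roch theorem concludes.
\end{proof}

\begin{lem}\label{lem:trichotomy}
An irreducible curve $E\subset X$ is of one of the following types:
\begin{enumerate}
\item $E$ is contracted by $f^j$ for some $j\in\Z$;
\item the strict transform $f^j(E)$ has degree $\geq 2\deg(E)$ for some $j\in\Z$;
\item $E$ is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) and (3) fail, the curves $f^i(E)$, $i\in\Z$, are pairwise distinct. Apply Lemma~\ref{lem:big} with $\mu=4\deg(E)$. One of the curves $E'=f^i(E)$ is not a component of the effective divisor thus obtained. Then $\deg f^j(E')+\deg f^{-j}(E')\geq\mu\deg(E')\geq 4\deg(E)$, and (2) holds.
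\end{proof}

Let $j_0$ be an index given by Lemma~\ref{lem:big} for $\mu=3$. Fix a curve $\Sigma\subset X$ that contains the image of the corresponding effective divisor. For each component $E$ of $\Sigma$, fix a type, and an integer $j$ if the type is (1) or (2). If $E$ is of type (3), fix a period $e$, and let $\varphi$ be the automorphism induced by $f^e$ on the normalization $\tilde E$. In characteristic $p$, unipotent elements of $\mathsf{PGL}_2$ have finite order. So, after replacing $e$ by a multiple, one of the following holds:
\begin{itemize}
\item $\varphi$ is the identity;
\item $\tilde E=\P^1$ and $\varphi(z)=bz$;
\item $\tilde E$ is an elliptic curve and $\varphi$ is a translation.
\end{itemize}
Let $J$ be an integer larger than $j_0$ and than all these numbers $|j|$ and $e$.

\subsection{Heights in families}
The objects just introduced, and the points of $\Ind(f^{\pm1})$, are defined over a finitely generated field $K$. If its transcendence degree $\delta$ over $\F_p$ is at most $1$, it embeds in $\k$ and there is nothing to prove. We assume $\delta\geq 2$. Write $K$ as the function field of a normal, geometrically integral, projective variety $S$ over a finite field, and fix a very ample line bundle $L$ on $S$.

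Let $Z$ be a projective variety over $\overline{\F}_p$, with a line bundle $A$. A point $z\in Z(\k)$ is a morphism to $Z$ from a smooth projective curve $\Gamma$ whose function field is a finite extension of $\overline{\F}_p(u)$ inside $\k$. Its {\bf height} $h_A(z)$ is the degree of $z^*A$, divided by the degree of this extension. For $s\in S(\k)$, we set $|s|=h_L(s)\geq 0$.

Our objects spread out over a dense open subset $S^\circ$ of $S$, which we shall shrink finitely many times. An index $s$ denotes specialization at a point $s\in S^\circ(\k)$. We may assume that $X_s$ is a blow-up of $\P^2_\k$, that $f_s$ is birational and acts on the Picard group by the same matrix as $f$, and that $\Ind(f_s^{\pm1})$ is the specialization of $\Ind(f^{\pm1})$. In what follows, the constants in $O(\cdot)$ depend neither on $s\in S^\circ(\k)$ nor on the points considered in the fibers.

We use the standard properties of heights in families (see \cite{CS,Lang}). Let $A$ be a line bundle on a projective $K$-variety $Z$. The choice of a projective model of $(Z,A)$ over $S$ gives functions $h_A$ on the fibers $Z_s(\k)$. Up to $O(|s|)$, they do not depend on the model, and they are additive and functorial. A section of a positive multiple of $A$ extends to the model after twisting by a power of $L$; hence
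\begin{equation}\label{eq:positivity}
h_A\geq-O(|s|)\quad\text{outside the zero locus of this section.}
\end{equation}
In particular, \eqref{eq:positivity} holds everywhere if $A$ is ample. Moreover, the heights attached to two ample bundles are bounded by constant multiples of each other, up to $O(|s|)$.

On $X_s$ we use the standard height $h\geq 0$ of $\P^M(\k)$. A fixed point $x\in X(K)$ satisfies $h(x_s)=O(|s|)$. The maps $f^{\pm1}$ are given, on their domains of definition, by finitely many polynomial formulas. So
\begin{equation}\label{eq:upper}
h(f_s^{\pm1}(x))=O(h(x)+|s|)
\end{equation}
whenever $f_s^{\pm1}$ is regular at $x$.

\subsection{Chains have bounded height}
A {\bf chain} of $f_s$ is a sequence $x_0,\dots,x_r$ in $X_s(\k)$, with $r\geq 0$, such that $x_0\in\Ind(f_s^{-1})$, $x_r\in\Ind(f_s)$, and, for $i<r$, $f_s$ is a local isomorphism at $x_i$ that maps $x_i$ to $x_{i+1}$. A shortest orbit from $\Ind(f_s^{-1})$ to $\Ind(f_s)$ is a chain. Thus, $f_s$ is algebraically stable if it has no chain.

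\begin{pro}\label{pro:chains}
There is a constant $c_0$ such that, for all $s\in S^\circ(\k)$, every point $x$ of every chain of $f_s$ satisfies $h(x)\leq c_0|s|$.
\end{pro}

\begin{proof}
The two ends of a chain have height $O(|s|)$. By \eqref{eq:upper}, so do the points $x_i$ with $i\leq J$ or $i\geq r-J$. Let $x_i$ be a point of the chain at which the height is maximal, and set $\eta=h(x_i)$. We may assume that $J<i<r-J$. For $|j|\leq J$, the map $f_s^j$ is then a local isomorphism at $x_i$, with $f_s^j(x_i)=x_{i+j}$.

\smallskip
\noindent{\bf Step 1.--} If $x_i\notin\Sigma_s$, we apply \eqref{eq:positivity} to $A_{j_0}-3H$, and get
\[
2\eta\geq h(x_{i+j_0})+h(x_{i-j_0})\geq 3\eta-O(|s|).
\]
Hence $\eta=O(|s|)$.

\smallskip
\noindent{\bf Step 2.--} Assume now that $x_i\in E_s$ for some component $E$ of $\Sigma$. This component is not of type (1), because $f_s^j$ is a local isomorphism at $x_i$. If it is of type (2), the divisor $2(f^j)^*H-3H$ has positive degree on $\tilde E$, so it is ample. Then
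\[
2\eta\geq 2h(x_{i+j})\geq 3\eta-O(|s|),
\]
and again $\eta=O(|s|)$.

\smallskip
\noindent{\bf Step 3.--} Assume finally that $E$ is of type (3). We claim that there is a function $\hat h$ on $\tilde E_s(\k)$, equal to the height of an ample divisor up to $O(|s|)$, such that
\begin{equation}\label{eq:convex}
2\hat h(z)\leq\hat h(\varphi_s(z))+\hat h(\varphi_s^{-1}(z))\quad\text{for all } z.
\end{equation}
This is clear if $\varphi$ is the identity. If $\varphi(z)=bz$, the standard height of $\P^1$ is suitable, since $h(z^2)\leq h(b_sz)+h(b_s^{-1}z)$. If $\varphi$ is a translation, take a symmetric ample divisor $A$. Then $h_A([2]z)=4h_A(z)+O(|s|)$. Thus, the N\'eron--Tate height $\hat h(z)=\lim 4^{-n}h_A([2^n]z)$ differs from $h_A$ by $O(|s|)$. It is non-negative and satisfies the parallelogram law, and this gives \eqref{eq:convex}.

Lift $x_i$ to a point $z$ of $\tilde E_s$. As long as $0\leq i+e\nu\leq r$, the point $x_{i+e\nu}$ is the image of $\varphi_s^\nu(z)$. By \eqref{eq:convex}, $\hat h(\varphi_s^\nu(z))$ is a convex function of $\nu$. On this range of integers, its maximum is therefore attained at one of the two extreme values of $\nu$. These correspond to points at distance less than $e$ from the ends of the chain, whose heights are $O(|s|)$. Since $\hat h$ and the pull-back of $h$ come from ample divisors on $\tilde E$, we obtain first $\hat h(z)=O(|s|)$, and then $\eta=O(|s|)$.
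\end{proof}

\subsection{Proof of Theorem C}
A point $x\in\P^M(K)$ is a rational map from $S$ to $\P^M$, defined outside a subset of codimension $\geq 2$. Set
\[
h_K(x)=\frac{x^*\mathcal{O}(1)\cdot L^{\delta-1}}{L^\delta}.
\]
Since the constant field of $K$ is finite, $h_K$ has the Northcott property: only finitely many points of $\P^M(K)$ have height below a given bound. Indeed, $S$ carries finitely many effective divisors of bounded degree, and their Riemann--Roch spaces are finite sets.

Let $q$ be a point of $\Ind(f^{-1})$. As $f$ is algebraically stable, the forward orbit of $q$ is well defined, is contained in $X(K)$, and avoids $\Ind(f)$. If this orbit is finite, we shrink $S^\circ$ so that its specializations avoid $\Ind(f_s)$; then no chain starts at $q_s$. If it is infinite, there is an integer $n(q)$ such that the point $q'=f^{n(q)}(q)$ satisfies
\[
h_K(q')>c_0.
\]
We shrink $S^\circ$ so that the specializations of $q,f(q),\dots,q'$ avoid $\Ind(f_s)$. Then, every chain that starts at $q_s$ contains $q'_s$. We do this for each of the finitely many points $q$.

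Let $\Gamma$ be the intersection of $\delta-1$ general members of $|L|$, over $\overline{\F}_p$. By Bertini's theorem, it is a smooth irreducible curve that meets $S^\circ$. It avoids the singular locus of $S$ and the indeterminacy loci of the maps $q'\colon S\dashrightarrow\P^M$, because these sets have codimension $\geq 2$. Embed its function field in $\k$, and let $s\in S^\circ(\k)$ be the corresponding point. Then $|s|>0$ and, for each of the points $q'$,
\[
h(q'_s)=h_K(q')\,|s|>c_0|s|.
\]
By Proposition~\ref{pro:chains}, $f_s$ has no chain. It is therefore algebraically stable. Since $f_s$ and $f$ act by the same matrix, $\lambda(f_s)=\lambda(f)$. \qed

\section{Finite fields, and proof of Theorem A}\label{sec:final}

\subsection{Finite fields}
The conjugacy provided by Theorem~\ref{thm:BC}(2) may require an extension of the ground field. So the following statement is not a direct consequence of the finiteness of $\Bir_d(\k)$.

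\begin{pro}\label{pro:finite}
Let $\k$ be a finite field, and $B>1$. The loxodromic elements $f\in\Bir(\P^2_\k)$ with $\lambda(f)\leq B$ belong to finitely many conjugacy classes of $\Bir(\P^2_{\overline{\k}})$.
\end{pro}

\begin{proof}
By Theorem~\ref{thm:BC}(2), it suffices to fix $d\leq D(B)$ and to count the classes that meet $\Bir_d(\overline{\k})$. Consider the pairs of elements of $\Bir_d$ that are conjugate by a transformation of degree at most $2^{57}d^{58}$. By Chevalley's theorem, they form a constructible subset of $\Bir_d\times\Bir_d$. The closures of the fibers of a constructible set have bounded degree. So there is an integer $e$ such that each of these closures, taken in the ambient projective space of $\Bir_d$, is the zero set of a family of forms of degree $e$.

Let $Z(f)$ be the intersection of $\Bir_d(\overline{\k})$ with the conjugacy class of $f$; we assume that it is not empty. By Theorem~\ref{thm:BC}(3), $Z(f)$ is one of the fibers above. It is Galois invariant, because $f$ is defined over $\k$. The space of forms of degree $e$ that vanish on $Z(f)$ is thus defined over $\k$, and there are only finitely many such spaces. Hence, there are only finitely many possibilities for the closure of $Z(f)$. Two non-empty constructible sets with the same closure intersect, so this closure determines the conjugacy class.
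\end{proof}

\subsection{Proof of Theorem A}
Assertion (3) follows from Proposition~\ref{pro:finite}. In case (2), Theorem~C gives $\Lambda(\P^2_\k)=\Lambda(\P^2_\K)$ for an uncountable algebraically closed extension $\K$ of $\k$, and this set is closed by Theorem~\ref{thm:BC-D}.

For the other two assertions, let $\beta$ be an accumulation point of $\Lambda(\P^2_\k)$. The field $\k$ is infinite, by (3). By Proposition~\ref{pro:accumulation}, $\beta$ is a Pisot number and a dynamical degree over an extension of $\k$. In characteristic $0$, Theorem~B(1) gives $\beta\in\Lambda(\P^2_\Q)\subset\Lambda(\P^2_\k)$. If $\beta\leq B$ and the characteristic is larger than $p_0(B)$, Theorem~B(3) gives $\beta\in\Lambda(\P^2_\k)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first sentence follows from Theorem~B, because Salem numbers are real and algebraic. By Proposition~\ref{pro:accumulation} and Theorem~B(1), the accumulation points of $\Lambda(\P^2_\C)$ belong to $\Lambda(\P^2_\Q)$. The set $\Lambda(\P^2_\C)$ is closed, and has order type $\omega^\omega$ by \cite{Bot}. Its accumulation points correspond to the limit ordinals below $\omega^\omega$, so they form a set of order type $\omega^\omega$ too. In characteristic $0$, $\Lambda(\P^2_\k)$ lies between these two sets.
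\end{proof}

\begin{rem}\label{rem:open}
The construction of Section~\ref{sec:Q} can degenerate modulo a small prime. Take $n=8$, $m=7$, and let $w$ be the reflection in $3e_0-e_1-\dots-e_7-2e_8$. This is a presentation of $\lambda=3$, for which $c_8$ is divisible by $2$; in characteristic $2$, the form $\sigma_8$ vanishes on all of $V$. The number $3$ has other presentations, but we do not know that a suitable one exists for every Pisot dynamical degree and every prime. The proof of Theorem~C, on the other hand, needs points of positive height, and there are none over $\overline{\F}_p$. Whether $\Lambda(\P^2_{\overline{\F}_p})$ is closed remains open.
\end{rem}

\end{document}
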